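\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[A short proof of the sharp volume bound]{A short proof of the sharp
volume bound for 3-folds of general type with $p_g\ge 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\so}{{\mathcal O}}
\newcommand{\up}[1]{\lceil{#1}\rceil}
\newcommand{\down}[1]{\lfloor{#1}\rfloor}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
A theorem of Meng Chen says that a smooth projective 3-fold of general type
with $p_g\ge 2$ has canonical volume at least $\frac13$. It also describes the
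canonical and pluricanonical maps when the volume is less than $\frac5{14}$.
We give a short proof of the whole theorem. Once a minimal model is chosen, the
proof needs only Kawamata--Viehweg vanishing, Reid's formula for the second
plurigenus and textbook facts.
\end{abstract}
\maketitle

\section{\bf Introduction}

A basic problem in the classification of varieties of general type is to bound
the canonical volume from below in terms of the geometric genus. In dimension
three the volume need not be an integer, and the problem is already delicate
for small genus.

We work over $\bC$. A smooth projective 3-fold $V$ of general type has a
minimal model $X$, with $\bQ$-factorial terminal singularities and $K_X$ nef
and big (see \cite{KM}). The {\it canonical volume} of $V$ is $K^3:=K_X^3$. We
write $P_m=h^0(V,mK_V)$ and $p_g(V)=P_1$, and $\varphi_m$ denotes the
$m$-canonical map.

\begin{defn}
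The {\it canonical stability index} $n_0(V)$ is the least $n$ such that
$\varphi_m$ is birational for every $m\ge n$. A surface of general type is
{\it of type} $(a,b)$ if its minimal model has $(c_1^2,p_g)=(a,b)$.
\end{defn}

Our purpose is to give a simple proof of the following result of M.~Chen
\cite[Theorem 1.4]{C07}.

\begin{thm}\label{main}
Let $V$ be a smooth projective 3-fold of general type with $p_g(V)\ge 2$.

(1) One has $K^3\ge\frac13$, and equality occurs for some $V$.

(2) Suppose that $K^3<\frac5{14}$. Then $p_g(V)=2$, the general fibre of
$\varphi_1$ is a surface of type $(1,2)$, the map $\varphi_7$ is generically
finite of degree $2$, and $n_0(V)=8$.
\end{thm}

\begin{setup}{\bf Earlier work.}
The proof in \cite{C07} is divided according to $p_g(V)$, the dimension of the
canonical image, the genus of the base of the canonical pencil and four
numerical types of fibre. Type $(1,1)$ is divided again according to the
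bicanonical map. The main estimate and the bound $n_0(V)\le 8$ are imported
from \cite{C03}. The proof also uses relative minimal models, semipositivity,
Koll\'ar's theorems on direct images, and the freeness of $|2K|$ on minimal
surfaces of general type with $p_g>0$.

We know of no other complete proof, but several steps have since been
improved. The central one compares $K_X$ with the canonical divisor of a
moving surface (\cite[Lemma 3.4]{C07}, \cite[Lemma 3.7]{CZ}).
Chen--Chen--Jiang \cite[Corollary 2.3]{CCJ} deduce this comparison from
Kawamata's extension theorem. Chen--Hu--Jiang \cite[\S3]{CHJ} make it an
inequality of actual divisors by running a minimal model program for the
pencil, and go on to classify the 3-folds with $p_g\ge2$ and $K^3=\frac13$.
The map $\varphi_7$ is treated again in \cite[\S3.1]{C14}, using \cite{C03}
and the base point of the canonical pencil of a $(1,2)$ surface. Yu
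\cite[Lemma 2.5]{Yu} expresses the role of that point through pole orders of
rational functions, and we use the same language.
\end{setup}

\begin{setup}{\bf The method.}
The plan of cutting $V$ down to a surface and then to a curve is Chen's, and so
is the use of Reid's formula against type $(1,1)$. We make both cuts with one
lemma, starting from any pencil in $|K_V|$. Three things shorten the argument.

(a) The comparison of actual divisors follows from the vanishing theorem in a
few lines (Lemma \ref{half}). The induction is a variant of that in
\cite[Lemma 3.4]{C07}, but bigness is enough to start it. Semipositivity, the
extension theorem and auxiliary minimal model programs are not needed.

(b) For small volume, an $m$-canonical form of $V$ restricts to an
$(m-1)$-canonical form of the surface (Lemma \ref{drop}). The case $m=1$
replaces the whole study of $p_g(V)\ge 3$. The case $m=2$ replaces the case
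analysis for type $(1,1)$.

(c) One inequality on the curve gives its genus, the Weierstrass point and the
bound $\frac13$ together (Lemma \ref{curve}). The structure theory of surfaces
with $c_1^2=1$ is not needed.

No result of the papers mentioned above is used in the proof. The theorems that
we quote are stated in \ref{known}.
\end{setup}

\medskip
\noindent{\bf Notations.}
Divisors are actual divisors, not classes, and $A\le B$ compares coefficients.
For a $\bQ$-divisor $A$ on a normal projective variety $Y$ we put
$$H^0(A):=\{u\in\bC(Y)^*\mid \dv(u)+A\ge 0\}\cup\{0\}.$$
All inclusions between such spaces are inclusions inside the function field.
Linear equivalence is written $\sim$, and $\up{\cdot}$, $\down{\cdot}$ are the
round up and round down. ``Free'' means base point free.

\section{\bf Restriction to a general fibre}

\begin{setup}\label{known}{\bf Known theorems.}
Besides the existence of $X$ and general facts such as resolution of
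singularities, Serre duality and Hodge symmetry, we use the following.

(A) (Kawamata \cite{Ka}, Viehweg \cite{V}.) If $Y$ is smooth and projective and
$A$ is a nef and big $\bQ$-divisor with simple normal crossing support, then
$H^1(Y,\so_Y(K_Y+\up{A}))=0$.

(B) (Reid \cite[Corollary 10.3]{R}, with the nonnegative contribution of the
singularities omitted.) One has $P_2\ge\frac12K^3-3\chi(\so_V)$.

(C) (\cite[Chapter VII]{BHPV}.) A smooth projective surface of general type has
a birational morphism onto its canonical model, which has Du Val singularities
and ample Cartier canonical divisor. The square of this divisor is the number
$c_1^2$ of the minimal model. One has $\chi(\so)\ge 1$ and Noether's inequality
$c_1^2\ge 2p_g-4$.

We also note that, for an integral divisor $G$ and a $\bQ$-divisor $A$ on a
smooth projective variety,
\begin{equation}\label{free}
|G|\text{ free and }H^0(G)\subset H^0(A)\quad\Longrightarrow\quad G\le A.
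\end{equation}
Indeed, given a prime divisor, choose $u\in H^0(G)$ such that $\dv(u)+G$ does
not contain it, and compare with $\dv(u)+A\ge0$.
\end{setup}

The next lemma is the usual lifting argument, written for functions.

\begin{lem}\label{cut}
Let $Y$ be a smooth projective variety of dimension $r\ge2$ with a fixed
canonical divisor $K_Y$. Let $A\ge0$ be a nef and big $\bQ$-divisor with simple
normal crossing support, and $d\ge1$ an integer. Let $u\in H^0(dA)$ be a
nonconstant function which defines a morphism $Y\to\bP^1$. For each component
$F$ of a general fibre $M$ of $u$, put $K_F:=K_Y|_F$ and $A_F:=A|_F$.

(1) $K_F$ is a canonical divisor of $F$, the $\bQ$-divisor $A_F\ge 0$ is nef and
big, and $\sum_{F\subset M}A_F^{r-1}\le dA^r$.

(2) For every $n\ge1$, each function in $H^0(K_F+\up{nA_F})$ is the restriction
of a function in $H^0(K_Y+\up{(n+d)A})$.
\end{lem}

\begin{proof}
Write $A$ as the sum of an ample and an effective $\bQ$-divisor. The fibre $M$
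is smooth with trivial normal bundle. It has no component in common with $K_Y$,
with $A$ or with the effective summand. Hence $K_F$ is canonical, and $A_F$ is
effective, nef and big. The polar divisor $T$ of $u$ satisfies $T\sim M$,
$T\cap M=\emptyset$ and $T\le dA$. Thus
$A^{r-1}\cdot M=A^{r-1}\cdot T\le dA^r$, which proves (1).

Put $N:=K_Y+\up{nA}+T$. Since $N-M\sim K_Y+\up{nA}$, restriction
$H^0(N)\to\bigoplus_{F\subset M}H^0(N|_F)$ is surjective by (A). Now (2)
follows from $N|_F\ge K_F+\up{nA_F}$ and $N\le K_Y+\up{(n+d)A}$.
\end{proof}

\begin{setup}\label{setting}{\bf Setting.}
Assume $p_g(V)\ge2$. Choose two linearly independent holomorphic 3-forms
$\omega$ and $t\omega$ on $V$, so that $t$ is a nonconstant rational function.
Let $K_X\ge0$ be the divisor of $\omega$ on $X$. Take a projective resolution
$\pi:X'\to X$ on which $t$ is a morphism to $\bP^1$ and $Q:=\pi^*K_X$ has simple
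normal crossing support. Let $K_{X'}$ be the divisor of $\omega$ on $X'$. Since
$X$ is terminal, $0\le Q\le K_{X'}$. Pushing forward to $X$ and pulling back
then shows that $H^0(mK_{X'})=H^0(mQ)$ for all $m\ge1$. These spaces contain
$1$ and $t$.

Let $S$ be any component of a general fibre of $t$, and put
$$K_S:=K_{X'}|_S,\qquad L:=Q|_S,\qquad R_m:=H^0(mK_{X'})|_S\subset\bC(S).$$
We apply Lemma \ref{cut} with $(Y,A,u,d)=(X',Q,t,1)$. It shows that $L$ is nef
and big and that $L^2\le K^3$. Since $K_{X'}+\up{(n+1)Q}\le(n+2)K_{X'}$, it also
gives
\begin{equation}\label{S}
H^0(K_S+\up{nL})\subset R_{n+2}\subset H^0((n+2)L)\qquad(n\ge1).
\end{equation}

We have $0\le L\le K_S$, so $S$ is of general type and $p_g(S)\ge1$. Let
$\sigma:S\to\bar S$ be the morphism onto its canonical model. Put
$K_{\bar S}:=\sigma_*K_S$ and $H:=\sigma^*K_{\bar S}$. Then $H$ is nef,
$0\le H\le K_S$ and $H^0(H)=H^0(K_S)$.
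\end{setup}

\begin{lem}\label{half}
One has $H\le 2L$. Consequently
\begin{equation}\label{chain}
1\le H^2\le 2H\cdot L\le 4L^2\le 4K^3.
\end{equation}
\end{lem}

\begin{proof}
Since $K_{\bar S}$ is ample, there is a $k$ such that $|jH|$ is free for all
$j\ge k$. Since $L$ is big, there are an integer $n\ge1$ and an integral divisor
$G\sim kH$, not necessarily effective, with $G\le nL$. We claim that
$$G+jH\le(n+2j)L\qquad\text{for all }j\ge0.$$
If this holds for $j$, then $G+(j+1)H\le K_S+\up{(n+2j)L}$. So \eqref{S} gives
$H^0(G+(j+1)H)\subset H^0((n+2j+2)L)$, and \eqref{free} gives the claim for
$j+1$. Dividing by $j$ and letting $j\to\infty$, we get $H\le2L$. Intersecting
with the nef divisors $H$ and $L$ gives \eqref{chain}.
\end{proof}

\section{\bf The case $K^3<\frac38$}

\begin{setup}\label{small}{\bf Set up.}
Since $\frac13<\frac5{14}<\frac38$, we may and do assume from now on that
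$K^3<\frac38$. Then \eqref{chain} gives
$$H^2=1,\qquad H\cdot L<1,\qquad L^2\ge\tfrac14.$$
The last inequality holds for every component of a general fibre of $t$. By
Lemma \ref{cut}(1) there is only one component, so $S$ is the whole fibre. By
Noether's inequality, $S$ is of type $(1,1)$ or $(1,2)$. The type is the same
for all general fibres, as $p_g$ is constant in smooth families.
\end{setup}

\begin{lem}\label{drop}
For every $m\ge1$ one has $R_m\subset H^0((m-1)H)$. If the latter space
consists of constants, then $P_m<1+\frac32m$.
\end{lem}

\begin{proof}
The divisor $K_{\bar S}$ is effective, ample and Cartier, and its square is $1$.
Hence it is a prime divisor. Since $0\le\sigma_*L\le K_{\bar S}$, we have
$\sigma_*L=\eta K_{\bar S}$ with $\eta=H\cdot L<1$. View a function in
$R_m\subset H^0(mL)$ on $\bar S$. Its only possible pole is $K_{\bar S}$, and
the order of this pole is an integer at most $m\eta<m$. So the function lies in
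$H^0((m-1)K_{\bar S})=H^0((m-1)H)$.

Suppose that this space is $\bC$. Then vanishing on a general fibre is one
linear condition on $H^0(mQ)$. Hence some nonzero $u\in H^0(mQ)$ vanishes on
$P_m-1$ distinct general fibres. The effective $\bQ$-divisor $\dv(u)+mQ$
contains all of them. Intersecting it with $Q^2$ gives
$$\tfrac14(P_m-1)\le(P_m-1)L^2\le mK^3<\tfrac38m.\qedhere$$
\end{proof}

\begin{cor}\label{pg}
One has $p_g(V)=2$, and $S$ is the general fibre of $\varphi_1$.
\end{cor}

\begin{proof}
Lemma \ref{drop} with $m=1$ gives $p_g(V)<\frac52$. So $1,t$ is a basis of
$H^0(K_{X'})$.
\end{proof}

\begin{setup}\label{11}{\bf The type $(1,1)$ does not occur.}
Suppose that $p_g(S)=1$. Lemma \ref{drop} with $m=2$ gives $P_2\le3$. We shall
show that $X'$ has no nonzero holomorphic 2-form. Then $h^2(\so_V)=0$, so
$\chi(\so_V)=1-h^1(\so_V)-2\le-1$. Now (B) gives $P_2>3$, a contradiction.

The absence of 2-forms is known (see \cite[2.13]{C07}, and compare
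\cite[Lemma 3.2(c)]{Yu}); here is a direct proof. First, $H^0(S,\Omega^1_S)=0$.
Otherwise the minimal model of $S$ has positive first Betti number, and hence a
connected \'etale cover of degree $7$. This cover is minimal of general type,
with $c_1^2=7$ and $p_g\ge\chi(\so)-1\ge6$, contrary to Noether's inequality.

Write $S=\{t=c\}$ and consider the exact sequence
$$H^0(X',\Omega^3_{X'}(S))\xrightarrow{\ \mathrm{res}\ }H^0(S,\Omega^2_S)
\xrightarrow{\ \delta\ }H^1(X',\Omega^3_{X'}).$$
The form $\omega/(t-c)$ has nonzero residue and $p_g(S)=1$, so $\delta=0$. The
Serre dual of $\delta$ is the restriction $H^2(\so_{X'})\to H^2(\so_S)$. By
Hodge symmetry, every holomorphic 2-form $\alpha$ on $X'$ therefore has image
zero in $H^0(S,\Omega_S^2)$. The normal bundle of $S$ is trivial, so there is an
exact sequence
$$0\longrightarrow\Omega^1_S\longrightarrow\Omega^2_{X'}|_S\longrightarrow
\Omega^2_S\longrightarrow0.$$
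Since $H^0(S,\Omega^1_S)=0$, the form $\alpha$ vanishes at every point of $S$.
As $S$ is a general fibre, $\alpha=0$.
\end{setup}

\section{\bf The type $(1,2)$ and the proof of Theorem \ref{main}}

\begin{setup}\label{12}{\bf The type $(1,2)$.}
We keep the assumption $K^3<\frac38$. By \ref{small} and \ref{11}, $S$ is of type
$(1,2)$. Choose a nonconstant function $y\in H^0(K_S)=H^0(H)$. By Lemma
\ref{half}, $y\in H^0(2L)$. By \eqref{S}, $y\in R_m$ for all $m\ge3$.

Blow up $S$ until $y$ is a morphism to $\bP^1$ and the pull-back of $L$ has
simple normal crossing support. We keep the names $S$ and $L$ for the new
surface and the pull-back, and let $K_S$ be the divisor of the same 2-form as
before. We still have $0\le L\le K_S$. The spaces $R_m$ and $H^0(mL)$ are
unchanged. The space $H^0(K_S+\up{nL})$ can only shrink, since the new divisor
pushes forward to the old one. So \eqref{S} remains valid.

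Let $C$ be any component of a general fibre of $y$, and put
$$K_C:=K_S|_C,\qquad D:=L|_C,\qquad\xi:=\deg D.$$
Then $0\le D\le K_C$. Lemma \ref{cut} with $(Y,A,u,d)=(S,L,y,2)$ gives
\begin{equation}\label{xi}
0<\xi\le2L^2\le2K^3<\tfrac34
\end{equation}
and, combined with \eqref{S},
\begin{equation}\label{C}
H^0(K_C+\up{nD})\subset R_{n+4}|_C\subset H^0((n+4)D)\qquad(n\ge1).
\end{equation}
\end{setup}

\begin{lem}\label{curve}
The curve $C$ has genus $2$, and there is a point $p\in C$ with $D=\xi p$ and
$K_C=2p$. Moreover $\xi\ge\frac23$, and $C$ is the whole fibre of $y$.
\end{lem}

\begin{proof}
The genus $g$ of $C$ is at least $2$, because $\deg K_C\ge\xi>0$. Whenever
$\deg\up{nD}\ge2$, the system $|K_C+\up{nD}|$ is free. For such $n$,
\eqref{free} and \eqref{C} give
\begin{equation}\label{key}
K_C+\up{nD}\le(n+4)D,\qquad\text{and so}\qquad 4\le 2g\le(n+4)\xi.
\end{equation}
Since $5\xi<4$, this fails for $n=1$. Hence $\deg\up{D}=1$, that is, $D=\xi p$
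for a point $p$. Now let $n$ be the least integer with $n\xi>1$. Then
\eqref{key} applies, and
$$4\le2g\le(n-1)\xi+5\xi\le1+5\xi<5.$$
Thus $g=2$ and $\xi\ge\frac35$, which means that $n=2$. So \eqref{key} says that
$6\xi\ge4$ and that the effective divisor $K_C$ is supported at $p$. Finally, if
the fibre had two components, Lemma \ref{cut}(1) would give
$2L^2\ge\frac23+\frac23$, contrary to \eqref{xi}.
\end{proof}

\begin{setup}{\bf Proof of Theorem \ref{main}.}
\begin{proof}
(1) By \eqref{xi} and Lemma \ref{curve}, $K^3\ge\frac12\xi\ge\frac13$. Equality
holds in Example \ref{ex} below.

(2) Assume $K^3<\frac5{14}$, so that $\frac23\le\xi<\frac57$. The assertions on
$p_g(V)$ and $\varphi_1$ are Corollary \ref{pg} and \ref{12}.

Fix $m\ge7$. The space $H^0(mK_{X'})$ contains $1$ and $t$, and $R_m$ contains
$1$ and $y$. So $t$ factors through $\varphi_m$, and $y$ factors through
$\varphi_m|_S$. Since $S$ and $C$ are whole fibres of $t$ and $y$, a general
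fibre of $\varphi_m$ lies in a general $S$, and there in a general $C$. Hence, if
$\varphi_m|_C$ has degree $e$ onto its image for general $S$ and $C$, then
$\varphi_m$ is generically finite of degree $e$.

The map $\varphi_m|_C$ is defined by $R_m|_C$. By Lemma \ref{curve}, the
inclusions \eqref{C} become
$$H^0\bigl((2+\up{(m-4)\xi})\,p\bigr)\subset R_m|_C\subset
H^0\bigl(\down{m\xi}\,p\bigr).$$
If $m\ge8$, then $(m-4)\xi>2$, so $R_m|_C$ contains $H^0(5p)$. A divisor of
degree $5$ on a curve of genus $2$ is very ample. Thus $\varphi_m$ is
birational. If $m=7$, then $3\xi\ge2$ and $7\xi<5$, so
$R_7|_C=H^0(4p)=H^0(2K_C)$. This space maps $C$ two-to-one onto a conic. Thus
$\varphi_7$ is generically finite of degree $2$, and $n_0(V)=8$.
\end{proof}
\end{setup}

\begin{exmp}\label{ex}
As in \cite{C07}, sharpness comes from the list of Iano-Fletcher
\cite[\S15]{F}. The hypersurface $X\subset\bP(1,1,2,3,8)$ of degree $16$ given
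by
$$x_4^2=x_0^{16}+x_1^{16}+x_2^8+x_0x_3^5$$
is well formed and quasismooth. Its singularities are two points of type
$\frac12(1,1,1)$ and one of type $\frac13(1,2,2)$, all terminal. By adjunction,
$\so_X(K_X)=\so_X(16-15)=\so_X(1)$. So a resolution of $X$ is of general type,
with $p_g=2$ and $K^3=\frac{16}{2\cdot3\cdot8}=\frac13$.
\end{exmp}

\end{document}
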